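\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,bbm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfx}{\mathbf x}
\newcommand{\one}{\mathbbm 1}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\CSM}{CSM}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\interior}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{repA}{Theorem \ref{thm:balanced}}
\newtheorem*{repB}{Theorem \ref{thm:complement}}
\newtheorem*{repC}{Theorem \ref{thm:valuation}}
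\newtheorem*{repD}{Theorem \ref{thm:degree}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[CSM cycles of matroids by inclusion-exclusion]{Chern-Schwartz-MacPherson cycles of matroids\\ by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four theorems of L\'opez de Medrano, Rinc\'on, and Shaw on the Chern-Schwartz-MacPherson (CSM) cycles of a matroid. The balancing condition is one coefficient of an identity for the characteristic polynomial that takes a few lines to prove, and the degree formula is the same identity iterated. The underlying expansion of the weights as alternating sums of ranks also shows that the cycles are valuative, and that they represent the CSM classes of complements of hyperplane arrangements.
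\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A matroid records the ranks of the subsets of a finite configuration, and many invariants of a complex hyperplane arrangement can be computed from these ranks alone. One of them is the Chern-Schwartz-MacPherson class of the complement, which plays the role of a total Chern class for this non-compact variety.

L\'opez de Medrano, Rinc\'on, and Shaw \cite{LRS} extended this class to all matroids. Their cycle $\csm_k(M)$ assigns to each $k$-dimensional cone of the Bergman fan $\B(M)$ a signed product of beta invariants of minors of $M$. They established four theorems about these cycles, the first of which says that they are cycles at all. In this paper we reprove all four in full generality, using no result of \cite{LRS}.

The simplification comes from working with all subsets of the ground set $E$ instead of with flats. The signed beta invariant $b(M)$ is then an alternating sum of ranks. Since adding an element raises the rank by $0$ or $1$, inclusion-exclusion gives
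\begin{equation}\label{eq:intro}
\chi_M(1+t)=t\sum_{S\ni i} b(M|S)\,\chi_{M/S}(1+t)\qquad\text{for every } i\in E,
\end{equation}
where $\chi$ is the characteristic polynomial (Lemma \ref{lem:key}). The left side does not involve $i$. For the coefficient of $t^2$, this independence is the balancing condition.

\begin{repA}
For every matroid $M$ and every $k$, the weighted fan $\csm_k(M)$ is balanced.
\end{repA}

When $M$ is the matroid $M_\A$ of an arrangement $\A$, the alternating sum $b(M)$ is the inclusion-exclusion formula for the Euler characteristic of the complement $C(\A)$. This leads to the geometric meaning of the cycles.

\begin{repB}
If $\A$ is an essential hyperplane arrangement in $\CC\PP^d$ with maximal wonderful compactification $W_\A$, then $\CSM(\one_{C(\A)})=\sum_{k=0}^d\csm_k(M_\A)$ in $A_*(W_\A)$.
\end{repB}

Multiplying out the alternating sums writes each weight as a linear combination of products of ranks of nested sets. Such products are valuative because the Euler characteristic is additive.

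\begin{repC}
For every $k$, the map $M\mapsto\csm_k(M)$ is a valuation under matroid polytope subdivisions.
\end{repC}

Finally, substituting \eqref{eq:intro} into itself expresses the reduced characteristic polynomial $\overline\chi_M$ through the degrees of the cycles.

\begin{repD}
Every matroid $M$ of rank $d+1$ satisfies $\sum_{k=0}^d\deg(\csm_k(M))\,t^k=\overline\chi_M(1+t)$.
\end{repD}

Apart from Whitney's formula and textbook facts on blow-ups and Euler characteristics, we quote only the foundations of the notions that occur in these statements. Each is stated where it is used.

\subsection*{Previous work}

In \cite{LRS} the four theorems are proved by four separate methods. Balancing comes from a calculation with triple sums of M\"obius functions over flats. The valuation property uses a structure theorem for subdivisions of products of polytopes, together with the valuativity of the beta invariant. The degrees are found by deletion and contraction, by way of tropical modifications and the projection formula. None of these steps is needed here. For Theorem \ref{thm:complement} we keep the plan of \cite{LRS}, which identifies each weight with the Euler characteristic of a boundary stratum. The gain there is more modest: direct arguments replace the quoted results on logarithmic Chern classes, on the product structure of strata, and on Euler characteristics of arrangement complements. Lemma \ref{lem:snc} is a known consequence of Aluffi's formula \cite{Aluffi}.

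The CSM cycles have since been recovered from the conormal fan \cite{ADH}, from the equivariant geometry of the permutohedral variety \cite{BEST}, from formulas in the Chow ring \cite{CL,FMR}, and from motivic Chern classes \cite{Wang}. These approaches prove more, and require correspondingly more theory.

The shortest earlier proofs that we know of treat one theorem each and rest on a substantial result. Ardila and Sanchez \cite[Section 8.1]{AS} deduce Theorem \ref{thm:valuation} from their theorem on convolutions of valuations in a Hopf monoid. We need only that ranks along a chain are valuative, an idea of Ardila, Fink, and Rinc\'on \cite{AFR} whose argument we adapt in Lemma \ref{lem:ranks}. Ashraf and Backman \cite{AB} deduce Theorem \ref{thm:degree} from Theorem \ref{thm:balanced} and the decomposition of bases by activities due to Gioan and Las Vergnas \cite{GL}. Lemma \ref{lem:degree} is the stable intersection computation of \cite{AB}, and Lemma \ref{lem:key} replaces both of their inputs.

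The identity \eqref{eq:intro} itself is not new. It is equivalent to the expansion of $T_M(x,0)$ in beta invariants from \cite{GL}, where $T_M$ is the Tutte polynomial. It can also be extracted from a convolution formula in an appendix of \cite{BEST}, whose proof is credited there to Fink. Related recursions appear in \cite{Kung} and \cite[Section 3.3]{BKW}. Our contribution is to prove it directly and to put it first, so that balancing becomes a consequence. This reverses an observation of \cite{AB}, where balancing is used to show that the expansion does not depend on the order of the ground set.

\section{CSM cycles and the balancing condition}\label{sec:balancing}

In this section we recall the CSM cycles, extend their weights to all flags of subsets, and prove that they are balanced.

Throughout, $M$ is a matroid of rank $d+1$ on $E=\{0,\dots,n\}$ with rank function $r$. For $S\subseteq E$ we write $\bfe_S\in\ZZ^E$ for the indicator vector of $S$. Fans live in $\RR^E/\RR\bfe_E$, with lattice $N\coloneqq\ZZ^E/\ZZ\bfe_E$. A {\bf $k$-flag} is a chain of arbitrary subsets
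\[
\F=\{\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k\subsetneq F_{k+1}=E\},
\]
and its {\bf blocks} are the sets $F_{j+1}\setminus F_j$. The cones $\sigma_\F\coloneqq\cone(\bfe_{F_1},\dots,\bfe_{F_k})$ form a unimodular fan, the {\bf braid fan}. If $M$ is loopless, its {\bf Bergman fan} $\B(M)$ is the subfan given by the flags of flats. If $M$ has a loop, $\B(M)$ is empty.

An integer weighting $w$ of the $k$-flags is {\bf balanced} if for every $(k-1)$-flag $\F$ the vector
\begin{equation}\label{eq:balancing}
\sum_S w(\F\cup\{S\})\,\bfe_S\in\RR^E
\end{equation}
is a linear combination of the $\bfe_F$ with $F\in\F$. The sum runs over the sets $S$ for which $\F\cup\{S\}$ is a $k$-flag. For $k=0$ there is no condition. Weights on a subfan are always extended by zero, which does not affect balancing.

By Whitney's formula \cite[Section 7.2]{Zaslavsky}, the {\bf characteristic polynomial} of $M$ is
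\begin{equation}\label{eq:whitney}
\chi_M(q)=\sum_{X\subseteq E}(-1)^{|X|}q^{r(E)-r(X)}.
\end{equation}
It is zero if $M$ has a loop, and it is $1$ for the empty matroid. For $E\ne\emptyset$ we have $\chi_M(1)=0$, and we set $\overline\chi_M(q)\coloneqq\chi_M(q)/(q-1)$ and
\begin{equation}\label{eq:b}
b(M)\coloneqq\chi_M'(1)=\sum_{X\subseteq E}(-1)^{|X|}\bigl(r(E)-r(X)\bigr)=-\sum_{X\subseteq E}(-1)^{|X|}r(X).
\end{equation}
Thus $\chi_M(1+t)=b(M)\,t+O(t^2)$. Crapo's {\bf beta invariant} \cite{Crapo} is $\beta(M)=(-1)^{r(E)-1}b(M)$.

\begin{defi}[\cite{LRS}]\label{def:csm}
The {\bf CSM cycle} $\csm_k(M)$ is the $k$-skeleton of $\B(M)$, where the cone of a $k$-flag of flats $\F$ carries the weight $(-1)^{d-k}\prod_{j=0}^k\beta(M|F_{j+1}/F_j)$. It is zero if $M$ has a loop or $k>d$.
\end{defi}

For every $k$-flag $\F$, of flats or not, the weight of $\sigma_\F$ in $\csm_k(M)$ equals
\begin{equation}\label{eq:weight}
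w_M(\F)\coloneqq\prod_{j=0}^k b(M|F_{j+1}/F_j).
\end{equation}
Indeed, if $\sigma_\F\in\B(M)$ the signs agree, because the ranks of the $k+1$ minors add up to $d+1$. If $\sigma_\F\notin\B(M)$, then for some $j\geq0$ the closure of $F_j$ contains an element outside $F_j$. This element lies in a block $F_{l+1}\setminus F_l$ with $l\ge j$ and is a loop of $M|F_{l+1}/F_l$, so $w_M(\F)=0$.

\begin{thm}\label{thm:balanced}
For every matroid $M$ and every $k$, the weighted fan $\csm_k(M)$ is balanced.
\end{thm}

The following lemma is the source of both this theorem and Theorem \ref{thm:degree}.

\begin{lemma}\label{lem:key}
For every $i\in E$ we have
\[
\chi_M(q)=(q-1)\sum_{i\in S\subseteq E} b(M|S)\,\chi_{M/S}(q).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:whitney} we have $\chi_{M/S}(q)=\sum_{Y\supseteq S}(-1)^{|Y\setminus S|}q^{r(E)-r(Y)}$, so inclusion-exclusion gives $\sum_{S\supseteq T}\chi_{M/S}(q)=q^{r(E)-r(T)}$ for all $T\subseteq E$. Expand $b(M|S)$ by \eqref{eq:b}, sum first over $S\supseteq X\cup i$, and then pair each $X\not\ni i$ with $X\cup i$:
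\begin{align*}
\sum_{S\ni i} b(M|S)\,\chi_{M/S}(q)
&=-\sum_{X\subseteq E}(-1)^{|X|}\,r(X)\,q^{r(E)-r(X\cup i)}\\
&=\sum_{X\not\ni i}(-1)^{|X|}\bigl(r(X\cup i)-r(X)\bigr)\,q^{r(E)-r(X\cup i)}.
\end{align*}
Since $r(X\cup i)-r(X)$ is $0$ or $1$, multiplication by $q-1$ turns the last sum into
\[
\sum_{X\not\ni i}(-1)^{|X|}\bigl(q^{r(E)-r(X)}-q^{r(E)-r(X\cup i)}\bigr)=\chi_M(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Put $q=1+t$ in Lemma \ref{lem:key} and take the coefficient of $t^2$. The term $S=E$ does not contribute, and we obtain
\begin{equation}\label{eq:t2}
\sum_{i\in S\subsetneq E} b(M|S)\,b(M/S)=[t^2]\,\chi_M(1+t),
\end{equation}
which is independent of $i$.

Now fix a $(k-1)$-flag $\F$. Each set $S$ in \eqref{eq:balancing} lies strictly between two consecutive members $F\subsetneq G$ of $\F$. By \eqref{eq:weight}, the sets between $F$ and $G$ together contribute a scalar multiple of
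\[
\sum_{F\subsetneq S\subsetneq G} b(M|S/F)\,b(M|G/S)\,\bfe_S.
\]
This vector is constant on $F$ and zero outside $G$. It is also constant on $G\setminus F$, by \eqref{eq:t2} applied to $M|G/F$. Hence it is a linear combination of $\bfe_F$ and $\bfe_G$.
\end{proof}

\begin{exa}
The graphic matroid of $K_4$ has $\chi_M(1+t)=t^3-3t^2+2t$. For any edge $i$, the nonzero terms in \eqref{eq:t2} come from $\{i\}$ and from the two triangles containing $i$. Each of the three equals $-1$.
\end{exa}

\section{CSM classes in the wonderful compactification}\label{sec:complement}

In this section we compare the CSM cycles of a complex arrangement with the CSM class of its complement.

We write $\Eu$ for the additive Euler characteristic of semialgebraic sets \cite[Chapter 4]{vdD}. It is additive over finite partitions and multiplicative over products, and it equals $(-1)^m$ on an open cell of dimension $m$. On complex varieties it is the usual Euler characteristic.

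The {\bf CSM class} \cite{MacPherson} is an additive map $\CSM$ from the constructible functions on a complex variety $W$ to $A_*(W)$. It commutes with proper pushforward, and $\CSM(\one_W)=c(TW)\cap[W]$ when $W$ is smooth and complete. For $Y$ locally closed in a complete variety, pushing forward to a point shows that the zero-dimensional part of $\CSM(\one_Y)$ has degree $\Eu(Y)$.

Let $V=\CC^{d+1}$, and let $\A=(H_i)_{i\in E}$ be a family of hyperplanes in $\PP(V)$, possibly with repetitions. We assume that it is {\bf essential}, that is, $\bigcap_iH_i=\emptyset$. For $X\subseteq E$ write $H_X=\PP(V_X)\coloneqq\bigcap_{i\in X}H_i$. The matroid $M=M_\A$ has rank function $r(X)=\operatorname{codim}V_X$, and the complement of $\A$ is $C(\A)\coloneqq\PP(V)\setminus\bigcup_iH_i$.

The {\bf maximal wonderful compactification} $\pi\colon W_\A\to\PP(V)$ is the successive blow-up of the proper transforms of the $H_F$, for the flats $F\neq\emptyset,E$, starting from the smallest dimension. It is smooth and projective. The boundary $W_\A\setminus C(\A)$ is a simple normal crossing divisor with one component $D_F$ for each such flat, and $\pi(D_F)=H_F$ \cite{DP}. Let $x_F$ be the class of $D_F$, and let $\MW_k(\B(M))$ be the group of balanced weightings of the $k$-flags of flats. The theorem below is stated through the standard isomorphism
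\begin{equation}\label{eq:MW}
A_k(W_\A)\cong\MW_k(\B(M)),\qquad z\longmapsto\bigl(\F\mapsto\deg(x_{F_1}\cdots x_{F_k}\cap z)\bigr);
\end{equation}
see \cite{DP,FY} and \cite[Proposition 5.6]{AHK}.

\begin{thm}\label{thm:complement}
If $\A$ is an essential hyperplane arrangement in $\CC\PP^d$, then under \eqref{eq:MW}
\[
\CSM(\one_{C(\A)})=\sum_{k=0}^d\csm_k(M_\A).
\]
\end{thm}

For a set $I$ of flats other than $\emptyset$ and $E$, let $K_I\coloneqq\bigcap_{F\in I}D_F$, and let $K_I^\circ$ consist of the points of $K_I$ that lie on no other $D_F$. In particular $K_\emptyset^\circ=C(\A)$. The next two lemmas identify both sides of the theorem with Euler characteristics of these strata.

\begin{lemma}\label{lem:snc}
We have $\CSM(\one_{K_I^\circ})=\bigl(\prod_{F\in I}x_F\bigr)\cap\CSM(\one_{C(\A)})$.
\end{lemma}

\begin{proof}
Each $K_J$ is a transverse intersection of smooth divisors, so the adjunction formula gives $\CSM(\one_{K_J})=c(TW_\A)\prod_{F\in J}\frac{x_F}{1+x_F}\cap[W_\A]$. Since $\one_{K_I^\circ}=\sum_{J\supseteq I}(-1)^{|J\setminus I|}\one_{K_J}$ and $1-\frac{x}{1+x}=\frac1{1+x}$, we obtain
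\[
\CSM(\one_{K_I^\circ})=\Bigl(\prod_{F\in I}x_F\Bigr)\frac{c(TW_\A)}{\prod_{G}(1+x_G)}\cap[W_\A],
\]
where $G$ runs over all flats other than $\emptyset$ and $E$. Now compare with the case $I=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:strata}
If $\F$ is a $k$-flag of flats and $I=\{F_1,\dots,F_k\}$, then $\Eu(K_I^\circ)=w_M(\F)$.
\end{lemma}

\begin{proof}
Put $F=F_k$, $O=\PP(V)\setminus\bigcup_{i\notin F}H_i$, and $Z=H_F\cap O$. The projective space $H_X$ has Euler characteristic $\dim V_X=r(E)-r(X)$, so by inclusion-exclusion and \eqref{eq:b},
\[
\Eu(Z)=\sum_{X\supseteq F}(-1)^{|X\setminus F|}\bigl(r(E)-r(X)\bigr)=b(M/F).
\]
This settles the case $k=0$, where $K_I^\circ=Z$. For $k\ge1$, the hyperplanes indexed by $F$ induce an essential arrangement in $P\coloneqq\PP(V/V_F)$ with matroid $M|F$. Let $W'$ be its maximal wonderful compactification, with boundary components $D'_G$, and let $K'\subseteq W'$ be the open stratum of $\{F_1,\dots,F_{k-1}\}$. By induction on $k$, it suffices to show that $K_I^\circ\cong Z\times K'$.

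The divisor $\pi^{-1}(H_i)$ lies in the boundary, so it is the union of the $D_G$ with $H_G\subseteq H_i$, that is, with $i\in G$. For $i\notin F$ no such $G$ is in $I$, and therefore $K_I^\circ\subseteq\pi^{-1}(O)$.

Only the centers $H_G$ with $G\subseteq F$ meet $O$, so over $O$ the first step of $\pi$ is the blow-up $\widetilde O$ of $O$ along $Z$. Linear projection from $H_F$ extends to a smooth morphism $p\colon\widetilde O\to P$, which restricts to the second projection on the exceptional divisor $Z\times P$. For $G\subsetneq F$, the proper transform of $H_G$ is $p^{-1}(\PP(V_G/V_F))$. Blow-ups and proper transforms commute with smooth base change, so the remaining steps give
\[
\pi^{-1}(O)=\widetilde O\times_P W'.
\]
In this open set $D_F$ is $Z\times W'$, each $D_G$ with $G\subsetneq F$ is the preimage of $D'_G$, and no other boundary component appears. Hence $K_I^\circ\cong Z\times K'$.
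\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complement}]
Let $\F$ be a $k$-flag of flats and $I=\{F_1,\dots,F_k\}$. Taking degrees in Lemma \ref{lem:snc} shows that, under \eqref{eq:MW}, the $k$-dimensional part of $\CSM(\one_{C(\A)})$ has weight $\Eu(K_I^\circ)$ at $\F$. By Lemma \ref{lem:strata} this is $w_M(\F)$.
\end{proof}

\section{CSM cycles under matroid polytope subdivisions}\label{sec:valuation}

In this section we prove the valuation property by expanding the weights in the rank function, which we now denote by $r_M$.

The {\bf matroid polytope} $Q(M)\subseteq\RR^E$ is the convex hull of the vectors $\bfe_B$ for the bases $B$ of $M$. A {\bf matroid polytope subdivision} of $Q=Q(M)$ is a polyhedral complex $\mathcal S$ with support $Q$ in which every face $P$ is the polytope of a matroid $M_P$. Let $\interior(\mathcal S)$ be the set of faces not contained in the relative boundary of $Q$, so that
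\begin{equation}\label{eq:partition}
\relint Q=\bigsqcup_{P\in\interior(\mathcal S)}\relint P.
\end{equation}
A map $f$ from the matroids on $E$ to an abelian group is a {\bf valuation} if, for all such subdivisions,
\[
f(M)=\sum_{P\in\interior(\mathcal S)}(-1)^{\dim Q-\dim P}f(M_P).
\]
The map $\csm_k$ takes values in the group of $k$-dimensional fan tropical cycles, in which weightings of the braid fan are added cone by cone.

\begin{thm}\label{thm:valuation}
For every $k$, the map $M\mapsto\csm_k(M)$ is a valuation under matroid polytope subdivisions.
\end{thm}

We need one lemma, a variant of the results of \cite{AFR} on ranks along a flag.

\begin{lemma}\label{lem:ranks}
For any sets $X_0\subseteq\dots\subseteq X_k\subseteq E$, the map $M\mapsto r_M(X_0)\cdots r_M(X_k)$ is a valuation.
\end{lemma}

\begin{proof}
For $a=(a_0,\dots,a_k)\in\{0,\dots,n\}^{k+1}$ consider the open convex set
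\[
U_a\coloneqq\{\bfx\in\RR^E\mid \bfe_{X_j}\cdot\bfx>a_j\text{ for all }j\}.
\]
Let $f_a(M)$ be $1$ if $Q(M)$ meets $U_a$, and $0$ otherwise. On $Q(M)$ we have $\bfe_{X_j}\cdot\bfx\le r_M(X_j)$. A single vertex attains all these bounds: extend a basis of $X_0$ successively to bases of $X_1,\dots,X_k,E$. So $f_a(M)=1$ exactly when $a_j<r_M(X_j)$ for all $j$, and therefore $\prod_jr_M(X_j)=\sum_af_a(M)$.

If a polytope $P$ meets $U_a$, then $U_a\cap\relint P$ is nonempty, convex, and open in the affine span of $P$, so its Euler characteristic is $(-1)^{\dim P}$. Intersecting \eqref{eq:partition} with $U_a$ and applying $\Eu$ gives
\[
(-1)^{\dim Q}f_a(M)=\sum_{P\in\interior(\mathcal S)}(-1)^{\dim P}f_a(M_P).
\]
Thus each $f_a$ is a valuation, and so is their sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valuation}]
It suffices to show that $M\mapsto w_M(\F)$ is a valuation for each $k$-flag $\F$. The rank of $X\setminus F_j$ in $M|F_{j+1}/F_j$ is $r_M(X)-r_M(F_j)$, and the constant $r_M(F_j)$ cancels from the alternating sum \eqref{eq:b}. Hence
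\[
w_M(\F)=\prod_{j=0}^k\ \sum_{F_j\subseteq X_j\subseteq F_{j+1}}(-1)^{|X_j\setminus F_j|+1}\,r_M(X_j).
\]
Multiplied out, this is a linear combination of the valuations in Lemma \ref{lem:ranks}, with coefficients that do not depend on $M$.
\end{proof}

\section{The characteristic polynomial from CSM cycles}\label{sec:degree}

In this section we compute the degrees of the CSM cycles by iterating Lemma \ref{lem:key}.

The {\bf degree} of a $k$-dimensional fan tropical cycle $Z$ is the total weight of its stable intersection with $L\coloneqq\B(U_{n,n+1})^k$. This power of the standard tropical hyperplane is the set of points whose smallest coordinate occurs at least $k+1$ times. Its maximal cones are $\tau_I\coloneqq\cone(\bfe_l\mid l\notin I)$ for $|I|=k+1$, each with weight one \cite[Example 3.9]{AR}. Stable intersection is given by the fan displacement rule (\cite{FS}, \cite[Section 3.6]{MS}): for a generic vector $\bfv$,
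\begin{equation}\label{eq:displacement}
\deg(Z)=\sum_{\sigma\cap(\tau_I+\bfv)\neq\emptyset}w_Z(\sigma)\,[N:N_\sigma+N_{\tau_I}].
\end{equation}
Here the sum is over pairs of maximal cones $\sigma$ of $Z$ and $\tau_I$ of $L$, and $N_\sigma$ is the lattice of points of $N$ in the span of $\sigma$.

\begin{thm}\label{thm:degree}
Every matroid $M$ of rank $d+1$ satisfies
\[
\sum_{k=0}^d\deg(\csm_k(M))\,t^k=\overline\chi_M(1+t).
\]
\end{thm}

Call a $k$-flag {\bf increasing} if the minima $m_j\coloneqq\min(F_{j+1}\setminus F_j)$ of its blocks satisfy $m_0<\dots<m_k$. The next computation is taken from \cite{AB}, and we include its proof.

\begin{lemma}\label{lem:degree}
The degree of a balanced weighting $w$ of the $k$-flags is the sum of $w(\F)$ over the increasing $k$-flags $\F$.
\end{lemma}

\begin{proof}
Choose a generic $\bfv$ with $v_0>v_1>\dots>v_n$. The points $\bfx$ of $\sigma_\F$ are those taking a constant value $c_j$ on each block $F_{j+1}\setminus F_j$, with $c_0\ge\dots\ge c_k$. On the $j$-th block, $\bfx-\bfv$ is smallest at $m_j$ and nowhere else. As there are $k+1$ blocks, $\bfx-\bfv$ lies in $L$ if and only if $c_j-v_{m_j}$ is independent of $j$. So $\sigma_\F$ meets $L+\bfv$ exactly when $\F$ is increasing, and then it meets $\tau_I+\bfv$ only for $I=\{m_0,\dots,m_k\}$. The indicator vectors of the blocks and the $\bfe_l$ with $l\notin I$ generate $\ZZ^E$, so the index in \eqref{eq:displacement} is one.
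\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
We show by induction on $|E|$ that
\begin{equation}\label{eq:flags}
\chi_M(1+t)=\sum_{k\ge0}t^{k+1}\sum_{\F\text{ increasing $k$-flag}}w_M(\F).
\end{equation}
Apply Lemma \ref{lem:key} with $q=1+t$ and $i=\min E$. The term $S=E$ is $t\,b(M)$, the contribution of the $0$-flag. Every other increasing flag consists of a set $F_1=S$ with $i\in S\subsetneq E$, followed by an increasing flag on the ground set of $M/S$. By induction, the flags with a given $S$ contribute $t\,b(M|S)\,\chi_{M/S}(1+t)$. This proves \eqref{eq:flags}.

By Theorem \ref{thm:balanced} and Lemma \ref{lem:degree}, the inner sum in \eqref{eq:flags} is $\deg(\csm_k(M))$, which is zero for $k>d$. Dividing by $t$ gives the theorem.
\end{proof}

\begin{thebibliography}{BEST23}

\bibitem[AHK18]{AHK}
K.~Adiprasito, J.~Huh, and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018).

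\bibitem[AR10]{AR}
L.~Allermann and J.~Rau, \emph{First steps in tropical intersection theory}, Math. Z. \textbf{264} (2010).

\bibitem[Alu99]{Aluffi}
P.~Aluffi, \emph{Differential forms with logarithmic poles and Chern-Schwartz-MacPherson classes of singular varieties}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999).

\bibitem[ADH23]{ADH}
F.~Ardila, G.~Denham, and J.~Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. \textbf{36} (2023).

\bibitem[AFR10]{AFR}
F.~Ardila, A.~Fink, and F.~Rinc\'on, \emph{Valuations for matroid polytope subdivisions}, Canad. J. Math. \textbf{62} (2010).

\bibitem[AS20]{AS}
F.~Ardila and M.~Sanchez, \emph{Valuations and the Hopf monoid of generalized permutahedra}, arXiv:2010.11178.

\bibitem[AB20]{AB}
A.~U. Ashraf and S.~Backman, \emph{Matroid Chern-Schwartz-MacPherson cycles and Tutte activities}, arXiv:2007.10278.

\bibitem[BEST23]{BEST}
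A.~Berget, C.~Eur, H.~Spink, and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023).

\bibitem[BKW26]{BKW}
C.~Briand, L.~Kayser, and J.~Weigert, \emph{Polar degrees of matroids}, arXiv:2606.26281.

\bibitem[CL24]{CL}
F.~Caraballo Alba and J.~Liu, \emph{A ``staircase'' formula for the Chern-Schwartz-MacPherson cycle of a matroid}, arXiv:2409.03641.

\bibitem[Cra67]{Crapo}
H.~H. Crapo, \emph{A higher invariant for matroids}, J. Combinatorial Theory \textbf{2} (1967).

\bibitem[DP95]{DP}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995).

\bibitem[vdD98]{vdD}
L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[FY04]{FY}
E.~M. Feichtner and S.~Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. \textbf{155} (2004).

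\bibitem[FMR26]{FMR}
T.~Fife, E.~Mannino, and F.~Rinc\'on, \emph{The rank-nullity ring of a matroid}, arXiv:2601.11246.

\bibitem[FS97]{FS}
W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997).

\bibitem[GL18]{GL}
E.~Gioan and M.~Las Vergnas, \emph{The active bijection 2.a -- Decomposition of activities for matroid bases, and Tutte polynomial of a matroid in terms of beta invariants of minors}, arXiv:1807.06516.

\bibitem[Kun04]{Kung}
J.~P.~S. Kung, \emph{A multiplication identity for characteristic polynomials of matroids}, Adv. in Appl. Math. \textbf{32} (2004).

\bibitem[LRS20]{LRS}
L.~L\'opez de Medrano, F.~Rinc\'on, and K.~Shaw, \emph{Chern-Schwartz-MacPherson cycles of matroids}, Proc. Lond. Math. Soc. (3) \textbf{120} (2020); arXiv:1707.07303.

\bibitem[MS15]{MS}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, American Mathematical Society, 2015.

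\bibitem[Mac74]{MacPherson}
R.~D. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. (2) \textbf{100} (1974).

\bibitem[Wan26]{Wang}
Y.~Wang, \emph{Grothendieck weights on permutohedral varieties and matroids}, arXiv:2605.09762.

\bibitem[Zas87]{Zaslavsky}
T.~Zaslavsky, \emph{The M\"obius function and the characteristic polynomial}, Chapter 7 of Combinatorial geometries (N.~White, ed.), Cambridge University Press, 1987.

\end{thebibliography}

\end{document}
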